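\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title[Trisection genera and smooth structures]{Trisection genera
distinguish smooth structures on orientable $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the relative trisection genus is not a homeomorphism
invariant of compact orientable smooth $4$--manifolds. The exterior of
the conic in $\CP$ has genus one, while each of its infinitely many
exotic copies has larger genus. We also prove that the simplified
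trisection genus of Baykur and Saeki is not a homeomorphism invariant of
closed simply connected $4$--manifolds. It equals three for
$\CP \cs 2\CPb$ and is at least six for the exotic symplectic copy
constructed by Akhmedov and Park. As a consequence, the simplified
trisection genus is not additive under connected sum, even for simply
connected manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Gay and Kirby \cite{GK} proved that every closed connected oriented
$4$--manifold can be cut into three $1$--handlebodies meeting along a
common surface. The theory of such \emph{trisections} was extended to
manifolds with boundary in \cite{GK, CGP1, CGP2}, and Saeki \cite{Sa} has
recently shown that these \emph{relative trisections} are all induced by
generic maps onto the disk. The least genus of the common surface is the
\emph{trisection genus} $g(M)$ of the manifold $M$. For closed manifolds,
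Baykur and Saeki \cite{BS1, BS2} showed that the generic map can be
chosen to be injective on its singular point set. This gives
\emph{simplified} trisections and a second invariant $g_s(M) \geq g(M)$.

A basic question is whether these integers can tell apart two smooth
structures on one topological manifold. Lambert-Cole and Meier \cite{LM}
conjectured that $g$ is additive under connected sum, and observed that
this would force a negative answer for closed orientable manifolds.
Takahashi \cite{T1} raised the question for manifolds with boundary. The
orientable exotic pairs for which the genus has been computed have equal
genera \cite{LM, T2}; see \cite{T3, T4} for recent work on the relative
case. The usual lower bounds come from the Euler characteristic, the
fundamental group and the boundary $3$--manifold, so they cannot see a
smooth structure. The closest positive result known to us is due to
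Baykur \cite{Bay}, and concerns a different invariant, the fiber genus of
broken Lefschetz fibrations.

The purpose of this paper is to give an affirmative answer in two
settings. First, we find homeomorphic compact orientable $4$--manifolds
with boundary whose trisection genera are different
(Theorem~\ref{thmA}). This settles Takahashi's question. The result holds
whether or not unbalanced trisections are allowed, and no open book is
prescribed on the boundary. Second, we find homeomorphic closed simply
connected $4$--manifolds whose simplified trisection genera differ by at
least three (Theorem~\ref{thmB}). To the best of our knowledge, these are
the first exotic pairs of orientable $4$--manifolds distinguished by
either genus. We do not settle the question for the ordinary trisection
genus of closed orientable manifolds.

In both cases the strategy is to show that a trisection of the least
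genus allowed by the topology restricts the smooth structure. The exotic
structures themselves come from the work of others, and no new gauge
theory is needed. The required results are stated in Section~\ref{sec2}.

In Section~\ref{sec3}, we show that genus one characterizes the standard
smooth structure on the exterior of the conic in $\CP$. Other smooth
structures are obtained by tying Miyazawa's $2$--knot \cite{Mi} into the
conic.

In Section~\ref{sec4}, we show that the outermost indefinite fold circle
of a simplified $(g,0)$--trisection produces three embedded spheres which
meet pairwise in one point. When $b_2 = 3$, an arithmetic argument shows
that an irreducible symplectic manifold with $b^+ = 1$ cannot contain such
spheres. Some consequences are collected in Section~\ref{sec5}.

Manifolds and maps are smooth unless we say otherwise, and ``$\cong$''
means diffeomorphic, with no condition on orientations. Indices of the
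three parts of a trisection are taken modulo $3$.

\section{Preliminaries}\label{sec2}

We first recall the features of relative trisections that will be used.
Full definitions can be found in \cite{GK, CGP1, CGP2, Sa}.

Let $M$ be a compact connected oriented $4$--manifold with nonempty
connected boundary. A relative trisection $M = M_1 \cup M_2 \cup M_3$
induces an open book on $\partial M$. Let $P$ be its page, a connected
surface of genus $p$ with $b$ boundary components. The following hold.
\begin{enumerate}
\item The intersection $\Sigma = M_1 \cap M_2 \cap M_3$ is a connected
surface with $b$ boundary components. Its genus $g \geq p$ is the
\emph{genus} of the trisection.
\item Each $M_i \cap M_{i+1}$ is a sutured compression body from $\Sigma$
to $P$, obtained by compressing $\Sigma$ along $g-p$ disjoint curves. The
three curve systems form the \emph{diagram}
$(\Sigma; \alpha, \beta, \gamma)$.
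\item Each $M_i$ is obtained from $P \times D^2$ by attaching
$m_i \geq 0$ one-handles. After handle slides and isotopies, the two
curve systems adjacent to $M_i$ consist of $m_i$ pairs of parallel curves
and $g-p-m_i$ pairs of curves meeting transversely in one point.
\end{enumerate}
The trisection is \emph{balanced} if $m_1 = m_2 = m_3$. A balanced
trisection with $b \geq 1$ is determined up to diffeomorphism by its
diagram \cite{CGP1}. By the van Kampen theorem, $\pi_1(M)$ is the quotient
of $\pi_1(\Sigma)$ by the normal closure of the curves of the diagram.

The Euler characteristics of $M_i$, $M_i \cap M_{i+1}$ and $\Sigma$ are
$\chi(P)-m_i$, $\chi(P)-(g-p)$ and $\chi(P)-2(g-p)$, respectively. By
inclusion--exclusion, $\chi(M) = \chi(P) + g - p - (m_1+m_2+m_3)$.
Equivalently,
\begin{equation}\label{eq:genus}
g = \chi(M) + 3p + b - 2 + m_1 + m_2 + m_3 .
\end{equation}

\begin{defn}
The \emph{trisection genus} $g(M)$ is the least genus of a relative
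trisection of $M$, balanced or not, with any open book on $\partial M$.
\end{defn}

\begin{defn}[\cite{BS1, BS2}]
Let $X$ be a closed connected oriented $4$--manifold. A \emph{simplified
$(g,k)$--trisection map} is a generic map $f : X \to D^2$ with connected
fibers which is injective on its singular point set, and whose singular
values form nested simple closed curves. From the outside inward, these
are
\begin{enumerate}
\item the circle $\partial D^2$, which is the image of the definite folds,
\item $k$ curves of indefinite folds without cusps, and
\item $g-k$ curves of indefinite folds with three cusps each.
\end{enumerate}
The fiber genus increases by one whenever an indefinite curve is crossed
inward. The \emph{simplified trisection genus} $g_s(X)$ is the least $g$
for which such a map exists.
\end{defn}

For such a map we have
\begin{equation}\label{eq:closed}
\chi(X) = 2 + g - 3k .
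\end{equation}
Baykur and Saeki \cite{BS1} showed that a simplified $(g,k)$--trisection
of $X$ gives simplified $(g+1,k)$--trisections of $X \cs \CP$ and of
$X \cs \CPb$. Starting from $S^4$ and using \eqref{eq:closed}, we obtain
\begin{equation}\label{eq:standard}
g_s(r\CP \cs s\CPb) = r+s .
\end{equation}

Next we recall the Real Seiberg--Witten degree, in the special case that
we need. Let $Z$ be a closed oriented simply connected $4$--manifold, and
let $S \subset Z$ be an embedded $2$--sphere whose homology class is
divisible by $2$. Denote by $\widetilde{Z}$ the double cover of $Z$
branched along $S$. We call the pair $(Z,S)$ \emph{admissible} if
$\widetilde{Z}$ is simply connected, spin and of signature zero, and
$b^+(\widetilde{Z}) = b^+(Z)$. Using the unique spin structure of
$\widetilde{Z}$, Miyazawa defined a nonnegative integer $|\deg(Z,S)|$,
which depends only on the oriented manifold $Z$ and the unoriented
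submanifold $S$ up to diffeomorphism of pairs.

\begin{thm}[Miyazawa \cite{Mi}; see also Baraglia \cite{Bar}]\label{thm:Mi}
The degree of admissible pairs has the following properties.
\begin{enumerate}
\item If $\widetilde{Z}$ has a metric of positive scalar curvature
invariant under the covering involution, then $|\deg(Z,S)| = 1$.
\item The degree is multiplicative under connected sum of pairs.
\item There is a $2$--knot $K \subset S^4$ whose double branched cover is
a homotopy $4$--sphere and for which $|\deg(S^4,K)| = 3$.
\end{enumerate}
\end{thm}

The $2$--knot $K$ is the $1$--roll spin of the $(-2,3,7)$--pretzel knot.
We will also use the following three theorems.

\begin{thm}[Conway--Orson \cite{CO}]\label{thm:CO}
Two homologous locally flat $2$--spheres in $\CP$ whose complements have
fundamental group $\Z/2$ are topologically ambient isotopic.
\end{thm}

\begin{thm}[Akhmedov--Park \cite{AP}]\label{thm:AP}
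There is an irreducible closed symplectic $4$--manifold homeomorphic to
$\CP \cs 2\CPb$.
\end{thm}

Here \emph{irreducible} means that in every smooth connected sum
decomposition one of the two summands is a homotopy sphere.

\begin{thm}[Li \cite{Li}]\label{thm:Li}
Suppose that a closed symplectic $4$--manifold contains a smoothly
embedded sphere of nonnegative self-intersection whose homology class has
infinite order. Then the manifold is rational or ruled.
\end{thm}

\section{Exotic manifolds with different relative trisection genera}
\label{sec3}

Let $C \subset \CP$ be a nonsingular conic, and let $B$ be the complement
of an open tubular neighborhood of $C$. Then $B$ is a disk bundle over
$\mathbb{RP}^2$ with $\partial B \cong L(4,1)$. It has $\chi(B) = 1$, and
$\pi_1(B) = \Z/2$ is generated by a meridian of $C$. Our first theorem is
the following.

\begin{thm}\label{thmA}
Let $M$ be a compact smooth $4$--manifold homeomorphic to $B$. Then
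$g(M) = 1$ if $M \cong B$, and $g(M) \geq 2$ otherwise. The second case
occurs for infinitely many pairwise nondiffeomorphic $M$.

In particular, the trisection genus is not a homeomorphism invariant of
compact orientable $4$--manifolds with boundary.
\end{thm}

The proof rests on three lemmas.

\begin{lem}\label{lem:upper}
The manifold $B$ has a balanced relative trisection of genus one.
\end{lem}

\begin{proof}
The conic can be placed in $1$--bridge position with respect to the genus
one trisection of $\CP$ \cite{MZ2, GM}. This means that it meets the
central torus in two points, each of the three solid tori in one boundary
parallel arc, and each of the three $4$--balls in one boundary parallel
disk. Removing a tubular neighborhood of a sphere in $1$--bridge position
gives a relative trisection of its exterior, with the same genus and with
annular pages \cite{GM, KM}. In our case each of the three pieces becomes
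$S^1 \times D^3$, so that $m_1 = m_2 = m_3 = 0$.
\end{proof}

The next lemma is close to the classification of $1$--bridge spheres in
genus one trisections \cite{MZ2}. The same configuration of curves occurs
in Hayano's study of simplified trisections \cite{Ha}.

\begin{lem}\label{lem:unique}
If $M$ is homeomorphic to $B$ and $g(M) \leq 1$, then $g(M) = 1$ and
$M \cong B$.
\end{lem}

\begin{proof}
Take a relative trisection of $M$ of genus $g \leq 1$. Since
$\chi(M) = 1$, equation \eqref{eq:genus} reads
\[
g = 3p + b - 1 + m_1 + m_2 + m_3 .
\]
Thus $p = 0$ and $b \leq 2$. If the page were a sphere or a disk, then
$\partial M$ would be $S^1 \times S^2$ or $S^3$. As
$\partial M \cong L(4,1)$, we must have $b = 2$. Hence $g = 1$ and
$m_1 = m_2 = m_3 = 0$.

The diagram therefore consists of three curves $\alpha$, $\beta$, $\gamma$
on a torus with two holes. No handle slides are available, so any two of
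the curves have geometric intersection number one. By taking geodesics for
a hyperbolic metric and perturbing them slightly, we may assume that any
two of them meet exactly once and that there is no triple point.

Cap off the holes, and record their positions by points $z_1, z_2$ of the
resulting torus. Cutting the torus along $\alpha \cup \beta$ gives a
square, in which $\gamma$ becomes two disjoint arcs with one endpoint on
each of the four sides. Arcs joining opposite sides would cross, so the
two arcs cut off two opposite corners. The two possible choices of corners
are exchanged by a reflection. Thus the torus with its three curves is
unique up to diffeomorphism, and the complementary regions are two
triangles $T_+, T_-$ and one hexagon.

Let $w$ be the function with value $\pm 1$ on $T_\pm$ and $0$ on the
hexagon. With suitable orientations of the curves, we have the equality of
chains
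\[
\partial T_+ - \partial T_- = \alpha + \beta + \gamma .
\]
The group $H_1(\Sigma;\Z)$ has basis $[\alpha], [\beta], d$, where $d$ is
the class of a small positively oriented circle around $z_1$. The
corresponding circle around $z_2$ has class $-d$. It follows that
\[
[\alpha] + [\beta] + [\gamma] = \bigl(w(z_1) - w(z_2)\bigr)\, d
\]
in $H_1(\Sigma;\Z)$. Consequently,
\[
H_1(M;\Z) = \Z \big/ \bigl(w(z_1) - w(z_2)\bigr)\Z .
\]
This group has order two, so each triangle contains exactly one of the
holes.

We have shown that the diagram is uniquely determined up to a
diffeomorphism of $\Sigma$, which may reverse the orientation. By
Lemma~\ref{lem:upper}, the same argument applies to $B$. Since the diagram
determines the manifold, $M \cong B$.
\end{proof}

It remains to produce other smooth structures on $B$. We apply to the
conic the construction that Miyazawa \cite{Mi} used for projective planes
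in $S^4$; see \cite{Bar} for its application to other surfaces. Let $K$ be
the $2$--knot of Theorem~\ref{thm:Mi}. Put $C_0 = C$ and
\[
(\CP, C_{n+1}) = (\CP, C_n) \cs (S^4, K), \qquad n \geq 0 .
\]
Let $B_n$ be the exterior of $C_n$, so that $B_0 = B$.

\begin{lem}\label{lem:exotic}
The manifolds $B_n$, $n \geq 0$, are all homeomorphic, and no two of them
are diffeomorphic.
\end{lem}

\begin{proof}
Let $G = \pi_1(S^4 \setminus K)$, and let $\mu \in G$ be a meridian. The
fundamental group of the double branched cover of $K$ is a subgroup of
index two in $G/\langle\!\langle \mu^2 \rangle\!\rangle$. Since that cover
is simply connected, we have
$G/\langle\!\langle \mu^2 \rangle\!\rangle = \Z/2$.

By the van Kampen theorem, $\pi_1(B_{n+1})$ is obtained from the free
product of $\pi_1(B_n)$ and $G$ by identifying the meridians. If
$\pi_1(B_n) = \Z/2$ is generated by a meridian, the result is
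$G/\langle\!\langle \mu^2 \rangle\!\rangle$. By induction,
$\pi_1(B_n) = \Z/2$ for every $n$. The spheres $C_n$ are homologous, so
Theorem~\ref{thm:CO} shows that they are topologically ambient isotopic.
By the uniqueness of normal bundles of locally flat surfaces
\cite[\S9.3]{FQ}, their exteriors are homeomorphic.

We now compute the degrees. The double cover of $\CP$ branched along $C$
is $S^2 \times S^2$, and the covering involution exchanges the factors.
This manifold is simply connected, spin and of signature zero, and it has
$b^+ = 1 = b^+(\CP)$. Hence $(\CP, C)$ is admissible. The product of two
unit round metrics is invariant, so $|\deg(\CP, C)| = 1$. The double
branched cover of $C_n$ is the connected sum of $S^2 \times S^2$ with $n$
homotopy spheres. Thus $(\CP, C_n)$ is also admissible, and
Theorem~\ref{thm:Mi} gives
\begin{equation}\label{eq:degree}
|\deg(\CP, C_n)| = 3^n .
\end{equation}

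Suppose that $h : B_m \to B_n$ is a diffeomorphism. Identify the tubular
neighborhoods of $C_m$ and $C_n$ with the disk bundle $E$ over $S^2$ of
Euler number $4$. Then $h$ restricts to a self-diffeomorphism of
$\partial E \cong L(4,1)$. By Bonahon \cite{Bo}, every self-diffeomorphism
of $L(4,1)$ is isotopic either to the identity or to the map induced by
complex conjugation. Both extend to diffeomorphisms of $E$ preserving the
zero section. After an isotopy, $h$ therefore extends to a diffeomorphism
of pairs $(\CP, C_m) \to (\CP, C_n)$. It preserves the orientation of
$\CP$, because the signature is nonzero. Now \eqref{eq:degree} gives
$m = n$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thmA}}]
Lemmas~\ref{lem:upper} and~\ref{lem:unique} give $g(B) = 1$. If $M$ is
homeomorphic but not diffeomorphic to $B$, then $g(M) \geq 2$ by
Lemma~\ref{lem:unique}. By Lemma~\ref{lem:exotic}, the manifolds $B_n$
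with $n \geq 1$ are infinitely many such $M$.
\end{proof}

\begin{rk}
The trisection of Lemma~\ref{lem:upper} is balanced, while the lower bound
covers all relative trisections, including the ones with empty binding
considered in \cite{Sa}. Theorem~\ref{thmA} is therefore independent of
these conventions. If only balanced trisections with annular pages are
allowed, then \eqref{eq:genus} gives $g = 1 + 3m_1$. In that setting the
least genus is $1$ for $B$ and at least $4$ for each exotic copy.
\end{rk}

\section{Simplified trisections of closed simply connected manifolds}
\label{sec4}

In this section we prove our second theorem.

\begin{thm}\label{thmB}
We have $g_s(\CP \cs 2\CPb) = 3$, whereas every irreducible closed
symplectic $4$--manifold $X$ homeomorphic to $\CP \cs 2\CPb$ satisfies
$g_s(X) \geq 6$.

In particular, the simplified trisection genus is not a homeomorphism
invariant of closed simply connected $4$--manifolds.
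\end{thm}

The geometric input is the following lemma, which holds in every genus.
The spheres in it are of the kind familiar from torus actions \cite{OR}
and genus one multisections \cite{IN}.

\begin{lem}\label{lem:spheres}
Suppose that $X$ admits a simplified $(g,0)$--trisection map with
$g \geq 1$. Then $X$ contains three smoothly embedded $2$--spheres, any
two of which meet transversely in exactly one point.
\end{lem}

\begin{proof}
Let $f : X \to D^2$ be such a map, and let $\Gamma$ be the outermost curve
of indefinite singular values. Since $k = 0$, the curve $\Gamma$ has three
cusps. The fibers just outside $\Gamma$ are spheres, and those just inside
are tori.

Let $A$ be the annulus between $\partial D^2$ and a simple closed curve
lying slightly inside $\Gamma$. As $f$ is simplified, the only singular
values in $A$ are $\Gamma \cup \partial D^2$. Choose disjoint spanning
arcs $r_1, r_2, r_3$ of $A$, one across each edge of $\Gamma$, each
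meeting $\Gamma$ transversely in one point. Let $A_i \subset A$ be the
region between $r_i$ and $r_{i+1}$; it contains exactly one cusp. Set
\[
U_i = f^{-1}(r_i), \qquad Q_i = f^{-1}(A_i) .
\]

Viewed as a Morse function increasing inward, $f|_{U_i}$ has one critical
point of index $0$ and one of index $1$. Since $U_i$ is orientable, it is
a solid torus.

The singular values in $A_i$ are one definite arc and one indefinite arc
with a single cusp. Hence $Q_i$ is a sector of a $(1,0)$--trisection map,
and is diffeomorphic to $D^4$ \cite{GK}. Indeed, the definite arc
contributes $D^3 \times [0,1]$, and the part of $A_i$ with spherical
fibers adds a collar. Sweeping inward past the cusp only creates a
canceling pair of critical points on the successive $3$--dimensional
slices, so it adds a further collar.

We thus have a genus one Heegaard splitting
\[
S^3 \cong \partial Q_i = U_i \cup (T^2 \times [0,1]) \cup U_{i+1} .
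\]
Let $c_i$ be the core circle of $U_i$. The link
$c_i \cup c_{i+1} \subset \partial Q_i$ is a Hopf link. It therefore
bounds two properly embedded disks $D_i^+, D_{i+1}^- \subset Q_i$, with
$\partial D_i^+ = c_i$ and $\partial D_{i+1}^- = c_{i+1}$, which meet
transversely in one interior point. We take the disks to be products near
their boundaries, with respect to fixed bicollars of the $U_i$. Then
\[
S_i = D_i^- \cup D_i^+ \subset Q_{i-1} \cup Q_i
\]
is a smoothly embedded sphere. The spheres $S_i$ and $S_{i+1}$ meet only
in $Q_i$, at the single point $D_i^+ \cap D_{i+1}^-$.
\end{proof}

Three such spheres can exist in an irreducible symplectic manifold. For
example, the components of a fiber of type $I_3$ in an elliptic K3 surface
meet in this way. The next lemma shows that there is not enough room for a
similar configuration in our situation.

\begin{lem}\label{lem:lattice}
Let $L$ be a unimodular integral lattice of rank $3$ with $b^+ = 1$ and
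$b^- = 2$. Suppose that $s_1, s_2, s_3 \in L$ satisfy
$s_i \cdot s_j = \pm 1$ for all $i \neq j$. Then $s_i^2 \geq -1$ for some
$i$.
\end{lem}

\begin{proof}
After changing signs, we may assume that
$s_1 \cdot s_2 = s_2 \cdot s_3 = 1$ and
$s_3 \cdot s_1 = \varepsilon \in \{\pm 1\}$. Write $s_i^2 = -a_i$, and
suppose that $a_i \geq 2$ for all $i$. For $(x_1,x_2,x_3) \in \R^3$ we
have
\[
-\Bigl(\sum_{i} x_i s_i\Bigr)^2 = (x_1-x_2)^2 + (x_2-x_3)^2
+ (x_3-\varepsilon x_1)^2 + \sum_i (a_i-2)x_i^2 .
\]
The right hand side is positive definite unless $\varepsilon = 1$ and
$a_1 = a_2 = a_3 = 2$. It cannot be positive definite, because $b^- = 2$.
Hence $s_1^2 = s_2^2 = -2$.

The sublattice $N$ spanned by $s_1$ and $s_2$ is then negative definite of
determinant $3$. It is primitive, since $3$ is square-free. As $L$ is
unimodular, $N^\perp$ is generated by a primitive vector $h$ with
$h^2 = 3$, and there is a vector $v \in L$ with $v \cdot h = 1$. Put
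$x = v \cdot s_1$ and $y = v \cdot s_2$. Decomposing $v$ orthogonally in
$L \otimes \R = \R h \oplus (N \otimes \R)$, we find
\[
v^2 = \frac{1}{3} - \frac{2}{3}\,(x^2 + xy + y^2) .
\]
Since $v^2$ is an integer, $x^2 + xy + y^2 \equiv 2 \pmod 3$. On the other
hand, $x^2 + xy + y^2 \equiv (x-y)^2 \pmod 3$, and $2$ is not a square
modulo $3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thmB}}]
The equality $g_s(\CP \cs 2\CPb) = 3$ is a case of \eqref{eq:standard}.

Let $X$ be as in the statement, with its symplectic orientation. Then
$b^+(X)$ is odd, so $b^+(X) = 1$ and $b^-(X) = 2$. Since $\chi(X) = 5$,
equation \eqref{eq:closed} shows that every simplified $(g,k)$--trisection
of $X$ has $g = 3 + 3k$. It is therefore enough to exclude
$(g,k) = (3,0)$.

Suppose that $X$ has a simplified $(3,0)$--trisection, and consider the
three spheres given by Lemma~\ref{lem:spheres}. Their homology classes
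have infinite order, since their mutual intersection numbers are $\pm 1$.
By Lemma~\ref{lem:lattice}, one of them, say $S$, satisfies
$S \cdot S \geq -1$.

If $S \cdot S = -1$, then $X \cong X' \cs \CPb$ with $b_2(X') = 2$, which
contradicts irreducibility. If $S \cdot S \geq 0$, then $X$ is rational or
ruled by Theorem~\ref{thm:Li}. Being simply connected with $b_2 = 3$, it
is then diffeomorphic to $\CP \cs 2\CPb$, which again contradicts
irreducibility. Hence $g_s(X) \geq 6$.

Such a manifold $X$ exists by Theorem~\ref{thm:AP}, and the last assertion
follows.
\end{proof}

\begin{rk}
The proof of Lemma~\ref{lem:spheres} uses only the annulus $A$. It
therefore applies to every $(g,0)$--trisection map whose outermost
indefinite curve has no crossings, either with itself or with another
curve. For the manifolds $X$ of Theorem~\ref{thmB}, any trisection map of
genus three must have a crossing on the outermost strand of one of its
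Cerf graphics.
\end{rk}

\section{Connected sums and the ordinary genus}\label{sec5}

Homeomorphic orientable $4$--manifolds become diffeomorphic after
stabilization. As observed in \cite{LM}, it follows that an additive
invariant cannot distinguish them. Our two theorems thus have the
following consequence.

\begin{cor}\label{cor:sum}
Let $Z_m$ be the connected sum of $m$ copies of $S^2 \times S^2$.
\begin{enumerate}
\item If $X$ is as in Theorem~\textup{\ref{thmB}}, then for all large $m$,
\[
g_s(X \cs Z_m) \leq g_s(X) + g_s(Z_m) - 3 .
\]
\item If $n \geq 1$, then for all large $m$,
\[
g(B_n \cs Z_m) < g(B_n) + g(Z_m) .
\]
\end{enumerate}
In particular, $g_s$ is not additive on closed simply connected
$4$--manifolds.
\end{cor}

\begin{proof}
We have $g_s(Z_m) \geq g(Z_m) = 2m$, because $S^2 \times S^2$ has a
trisection of genus two and the genus of a trisection of a closed manifold
is at least $\chi - 2$.

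By Wall \cite{Wa}, $X \cs Z_m \cong (m+1)\CP \cs (m+2)\CPb$ for large $m$.
Then $g_s(X \cs Z_m) = 2m+3$ by \eqref{eq:standard}, and (1) follows from
$g_s(X) \geq 6$.

By Gompf \cite{Go}, homeomorphic compact orientable $4$--manifolds become
diffeomorphic after interior connected sum with $Z_m$ for large $m$. Hence
$B_n \cs Z_m \cong B \cs Z_m$. The connected sum of a genus one trisection
of $B$ with a genus $2m$ trisection of $Z_m$ gives
$g(B_n \cs Z_m) \leq 2m+1$. Now (2) follows from $g(B_n) \geq 2$.
\end{proof}

Baykur and Saeki \cite{BS1} asked whether some closed $4$--manifold admits
a trisection but no simplified trisection of the same genus.
Theorem~\ref{thmB} ties this question to the closed case left open in the
introduction.

\begin{cor}
At least one of the following holds.
\begin{enumerate}
\item Two homeomorphic closed simply connected $4$--manifolds have
different trisection genera.
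\item Some closed simply connected $4$--manifold admits a
$(3,0)$--trisection but no simplified trisection of genus less than six.
\end{enumerate}
\end{cor}

\begin{proof}
Let $X$ be the manifold of Theorem~\ref{thm:AP}. Then
$g(X) \geq \chi(X) - 2 = 3$, and equality holds exactly when $X$ has a
$(3,0)$--trisection. If $g(X) > 3$, then (1) holds for the pair $X$ and
$\CP \cs 2\CPb$. If $g(X) = 3$, then (2) holds by Theorem~\ref{thmB}.
\end{proof}

Meier's conjectural classification of the manifolds of trisection genus
three \cite{Me} would imply $g(X) > 3$ in this proof. That classification
has been established for weakly reducible trisections by Aranda and Zupan
\cite{AZ}. We also leave open whether $g$ or $g_s$ can be unbounded on a
single homeomorphism type. The manifolds $B_n$ are natural candidates.

\begin{thebibliography}{99}

\bibitem{AP} A.~Akhmedov and B.~D.~Park, \emph{Exotic smooth structures on
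small $4$--manifolds with odd signatures}, Invent. Math. \textbf{181}
(2010), 577--603.

\bibitem{AZ} R.~Aranda and A.~Zupan, \emph{Manifolds with weakly reducible
genus-three trisections are standard}, arXiv:2503.04607.

\bibitem{Bar} D.~Baraglia, \emph{Exotic embedded surfaces and involutions
from Real Seiberg--Witten theory}, arXiv:2504.00281.

\bibitem{Bay} R.~\.{I}.~Baykur, \emph{Broken Lefschetz fibrations and
smooth structures on $4$--manifolds}, Geom. Topol. Monogr. \textbf{18}
(2012), 9--34.

\bibitem{BS1} R.~\.{I}.~Baykur and O.~Saeki, \emph{Simplified broken
Lefschetz fibrations and trisections of $4$--manifolds}, Proc. Natl. Acad.
Sci. USA \textbf{115} (2018), 10894--10900.

\bibitem{BS2} R.~\.{I}.~Baykur and O.~Saeki, \emph{Simplifying indefinite
fibrations on $4$--manifolds}, Trans. Amer. Math. Soc. \textbf{376}
(2023), 3011--3062.

\bibitem{Bo} F.~Bonahon, \emph{Diff\'eotopies des espaces lenticulaires},
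Topology \textbf{22} (1983), 305--314.

\bibitem{CGP1} N.~A.~Castro, D.~T.~Gay and J.~Pinz\'on-Caicedo,
\emph{Diagrams for relative trisections}, Pacific J. Math. \textbf{294}
(2018), 275--305.

\bibitem{CGP2} N.~A.~Castro, D.~T.~Gay and J.~Pinz\'on-Caicedo,
\emph{Trisections of $4$--manifolds with boundary}, Proc. Natl. Acad. Sci.
USA \textbf{115} (2018), 10861--10868.

\bibitem{CO} A.~Conway and P.~Orson, \emph{Locally flat simple spheres in
$\mathbb{C}P^2$}, Bull. Lond. Math. Soc. \textbf{57} (2025).

\bibitem{FQ} M.~H.~Freedman and F.~Quinn, \emph{Topology of
$4$--manifolds}, Princeton Univ. Press, 1990.

\bibitem{GK} D.~Gay and R.~Kirby, \emph{Trisecting $4$--manifolds}, Geom.
Topol. \textbf{20} (2016), 3097--3132.

\bibitem{GM} D.~Gay and J.~Meier, \emph{Doubly pointed trisection diagrams
and surgery on $2$--knots}, Math. Proc. Cambridge Philos. Soc.
\textbf{172} (2022), 163--195.

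\bibitem{Go} R.~E.~Gompf, \emph{Stable diffeomorphism of compact
$4$--manifolds}, Topology Appl. \textbf{18} (1984), 115--120.

\bibitem{Ha} K.~Hayano, \emph{On diagrams of simplified trisections and
mapping class groups}, Osaka J. Math. \textbf{57} (2020), 17--37.

\bibitem{IN} G.~Islambouli and P.~Naylor, \emph{Multisections of
$4$--manifolds}, Trans. Amer. Math. Soc. \textbf{377} (2024), 1033--1068.

\bibitem{KM} S.~Kim and M.~Miller, \emph{Trisections of surface
complements and the Price twist}, Algebr. Geom. Topol. \textbf{20} (2020),
343--373.

\bibitem{LM} P.~Lambert-Cole and J.~Meier, \emph{Bridge trisections in
rational surfaces}, J. Topol. Anal. \textbf{14} (2022), 655--708.

\bibitem{Li} T.-J.~Li, \emph{Smoothly embedded spheres in symplectic
$4$--manifolds}, Proc. Amer. Math. Soc. \textbf{127} (1999), 609--613.

\bibitem{Me} J.~Meier, \emph{Trisections and spun four-manifolds}, Math.
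Res. Lett. \textbf{25} (2018), 1497--1524.

\bibitem{MZ2} J.~Meier and A.~Zupan, \emph{Bridge trisections of knotted
surfaces in $4$--manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115}
(2018), 10880--10886.

\bibitem{Mi} J.~Miyazawa, \emph{A gauge theoretic invariant of embedded
surfaces in $4$--manifolds and exotic $P^2$--knots}, arXiv:2312.02041.

\bibitem{OR} P.~Orlik and F.~Raymond, \emph{Actions of the torus on
$4$--manifolds.~I}, Trans. Amer. Math. Soc. \textbf{152} (1970), 531--559.

\bibitem{Sa} O.~Saeki, \emph{Relative trisection maps on $4$--manifolds},
arXiv:2611.02494.

\bibitem{T1} N.~Takahashi, \emph{Minimal genus relative trisections of
corks}, arXiv:2208.08144.

\bibitem{T2} N.~Takahashi, \emph{Exotic $4$--manifolds with small
trisection genus}, arXiv:2308.00482.

\bibitem{T3} N.~Takahashi, \emph{Trisection genus of knot traces},
arXiv:2605.29252.

\bibitem{T4} N.~Takahashi, \emph{Splittable relative trisections of exotic
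$4$--manifolds}, arXiv:2611.38561.

\bibitem{Wa} C.~T.~C.~Wall, \emph{On simply-connected $4$--manifolds},
J. London Math. Soc. \textbf{39} (1964), 141--149.

\end{thebibliography}

\end{document}
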